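\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\lencl}{\overline{\mathscr{L}}}
\newcommand{\lenvec}{\underline{l}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Quantum graphs which minimize the spectral gap]
{Quantum graphs which minimize the spectral gap: a proof by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distribute a total length of one among the edges of a finite connected
graph and consider the first positive eigenvalue of the Laplacian.
Band and L\'evy determined how small it can be. If the graph has a
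bridge, the least value is $\pi^2$ and only the interval attains it.
Otherwise it is $4\pi^2$ and only symmetric necklaces attain it.
We derive both bounds and both equality cases from one identity,
obtained by completing a square along paths from the minimum of an
eigenfunction to its maximum. The proof needs no rearrangement, no
graph surgery and no previously known eigenvalue inequality.
\end{abstract}

\maketitle

\section{Introduction}

The spectral gap of a quantum graph sets the rate at which heat evens
out on it, so better connected graphs are expected to have larger gaps.
A sharp statement of this kind is the solution of the minimization
problem by Band and L\'evy \cite[Theorem 2.1]{BL}: the least gap which
a given topology allows depends only on whether it has a bridge. The
purpose of this paper is to give a short proof of that theorem,
including its description of the optimal graphs.

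In 1987 Nicaise \cite{Nic} found that no graph has a smaller gap than
the interval of the same length. Friedlander \cite{Fri} reproved and
extended this in 2005 by rearranging functions onto an interval.
Kurasov and Naboko \cite{KN} obtained the bound by doubling the edges
and cutting the graph open along an Eulerian cycle. Their method also
gives the better bound of the circle when all degrees are even. Band
and L\'evy reached all bridgeless graphs by refining Friedlander's
rearrangement, and identified the cases of equality. Berkolaiko,
Kennedy, Kurasov and Mugnolo carried rearrangement over to higher edge
connectivity and to the $p$-Laplacian \cite{BKKM1}. They later
recovered both bounds as limiting cases of a finer estimate proved by
graph surgery \cite{BKKM2}. D\"ufel, Kennedy, Mugnolo, Pl\"umer and
T\"aufer \cite{DKMPT} treated infinite graphs of finite length, again
by rearrangement. For accounts of the subject see \cite{Ken,Kur}.

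These arguments compare the graph with a model whose spectrum is
already understood. We compute on the given graph instead, and borrow
two ideas to do so. The first, joining the extrema of an eigenfunction
by edge-disjoint paths, is taken from \cite{BL}. The second is to
complete a square so that the cross term is an exact derivative. This
device is associated with Bogomolny \cite{Bog} and with Modica and
Mortola \cite{MM}, and Benson \cite{Ben} used it for one-dimensional
inequalities of Wirtinger type. We claim no novelty for our computation
on an interval or a circle. What appears to be new is that it works on
an arbitrary graph, where it also determines the minimizers.

\subsection{Discrete graphs and paths}

Throughout, $\G$ is a finite connected graph with $E\geq1$ edges. Loops
and parallel edges are permitted. A \emph{path} visits no vertex twice.
An edge $e$ is a \emph{bridge} if $\G-e$ is disconnected or,
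equivalently, if $e$ lies on no cycle. (A loop is a cycle, and so is a
pair of parallel edges.) We use the following case of Menger's theorem
\cite{Men}. Its short proof is recalled in Appendix \ref{app:paths}.

\begin{lem}\label{lem:menger}
Any two vertices of a connected bridgeless graph are joined by two
paths with no common edge.
\end{lem}

\subsection{Quantum graphs and their spectral gap}

Regarding each edge as an interval of positive length gives a
\emph{metric graph} $\Gamma$. Its Laplacian acts as $f\mapsto-f''$ on
each edge, subject to the Neumann conditions: at every vertex $f$ is
continuous and its outgoing derivatives add up to zero. Declaring an
interior point of an edge to be a vertex of degree two changes neither
the metric space nor the operator, and we identify metric graphs which
differ only in this way.

The spectrum consists of eigenvalues $0=k_0^2<k_1^2\leq k_2^2\leq\dots$,
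and the eigenfunctions may be taken real \cite{BK}. As in \cite{BL}, the
\emph{spectral gap} is the positive root $k_1=k_1(\Gamma)$. Let $f$ be a
real eigenfunction with eigenvalue $k^2>0$. Multiply $-f''=k^2f$ by $1$
or by $f$ and integrate by parts. The vertex terms cancel, leaving
\begin{equation}\label{eq:basic}
\int_\Gamma f\ud x=0,\qquad
\int_\Gamma (f')^2\ud x=k^2\int_\Gamma f^2\ud x .
\end{equation}

\subsection{Graph infimizers}

\begin{defn}
Let $\lencl_\G$ be the set of vectors $\lenvec=(l_1,\dots,l_E)$ with
$l_e\geq0$ and $\sum_e l_e=1$. The metric graph $\Gamma(\G;\lenvec)$ is
formed by contracting every edge with $l_e=0$ and giving every other
edge the length $l_e$. The \emph{infimal spectral gap} of $\G$ is the
infimum of $k_1(\Gamma(\G;\lenvec))$ over $\lenvec\in\lencl_\G$. A
graph $\Gamma(\G;\lenvec)$ which attains it is an \emph{infimizer} of
$\G$.
\end{defn}

\begin{example}[Interval]\label{exa:interval}
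The unit interval has the eigenfunction $\cos(\pi s)$, so its spectral
gap is at most $\pi$. If $e$ is a bridge of $\G$ and $l_e=1$, then each
of the two components of $\G-e$ shrinks to a point, and
$\Gamma(\G;\lenvec)$ is the unit interval.
\end{example}

\begin{example}[Symmetric necklace]\label{exa:necklace}
Choose $0=s_0<s_1<\dots<s_r=\frac12$. Take two copies of $[0,\frac12]$
and identify the two copies of each $s_i$. The resulting chain of pairs
of equally long parallel edges is a \emph{symmetric necklace}. The case
$r=1$ is a circle. The function equal to $\cos(2\pi s)$ on both copies
satisfies the Neumann conditions, so the spectral gap is at most
$2\pi$. If $e$ is not a bridge of $\G$ and $l_e=1$, then all of $\G-e$
shrinks to one point, and $\Gamma(\G;\lenvec)$ is a circle.
\end{example}

\section{Main Result}

The following is \cite[Theorem 2.1]{BL}. We prove it in section
\ref{sec:infimizers}.

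\begin{thm}[Band--L\'evy]\label{thm:main}\leavevmode
\begin{enumerate}
\item If $\G$ has a bridge, then its infimal spectral gap is $\pi$, and
the unit interval is its only infimizer.
\item If $\G$ has no bridge, then its infimal spectral gap is $2\pi$,
and its infimizers are exactly those graphs $\Gamma(\G;\lenvec)$ which
are symmetric necklaces.
\end{enumerate}
\end{thm}

As in the proof given in \cite{BL}, uniqueness in the first part refers
to the metric graph. When $\G$ has several bridges, different vectors
$\lenvec$ produce the same interval.

\section{Infimizers}\label{sec:infimizers}

We show that each of a family of edge-disjoint paths between the
extrema of an eigenfunction contributes at least $\pi$ to $k$.

\begin{lem}\label{lem:square}
Let $\Gamma$ have total length one and let $f$ be a real eigenfunction
with eigenvalue $k^2$, where $k>0$. Let $\gamma_1,\dots,\gamma_n$ be
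edge-disjoint paths, parametrized by arc length $s$, from a vertex where
$f$ is minimal to a vertex where $f$ is maximal. Then $k\geq n\pi$.

If $k=n\pi$, then the paths cover $\Gamma$, each has length $1/n$, and
$f(\gamma_j(s))=-(\max f)\cos(ks)$ for every $j$.
\end{lem}

\begin{proof}
Since $f$ is not constant, we may multiply it by a positive number so
that its range is an interval $[c-1,c+1]$. Put
\[
g:=f-c,\qquad w:=\sqrt{1-g^2}.
\]
By \eqref{eq:basic} we have $\int_\Gamma g^2=\int_\Gamma f^2+c^2$ and
$\int_\Gamma(g')^2=k^2\int_\Gamma f^2$. Hence
\begin{equation}\label{eq:total}
\int_\Gamma\big((g')^2+k^2w^2\big)\ud x=k^2(1-c^2).
\end{equation}
Along $\gamma_j$ the function $g$ is continuous, piecewise smooth, and
goes from $-1$ to $1$. The substitution $t=g$, for which monotonicity
is not needed, gives
\begin{equation}\label{eq:path}
\int_{\gamma_j}w\,g'\ud s=\int_{-1}^{1}\sqrt{1-t^2}\ud t=\frac{\pi}{2},
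\end{equation}
where $g'$ is taken in the direction of the path. Let $R$ be the union
of the edges used by no path. Subtracting $2k$ times \eqref{eq:path}
from \eqref{eq:total}, once for each $j$, we obtain
\begin{equation}\label{eq:identity}
k(k-n\pi)=k^2c^2+\sum_{j=1}^{n}\int_{\gamma_j}(g'-kw)^2\ud s
+\int_R\big((g')^2+k^2w^2\big)\ud x .
\end{equation}
The right hand side is nonnegative, so $k\geq n\pi$.

Suppose that $k=n\pi$, so that every term on the right of
\eqref{eq:identity} vanishes. Then $c=0$ and $-g''=k^2g$. This equation
prevents $g$ from being identically $1$ or $-1$ on an interval. Hence
$\int w^2>0$ on every edge, and $R$ is empty. On $\gamma_j$ we have
$g'=kw\geq0$. Being nondecreasing, and not identically $\pm1$ on any
interval, $g$ satisfies $|g|<1$ except at the two ends of $\gamma_j$.
The continuous function $\arccos(-g)$ therefore has derivative $g'/w=k$
inside each edge of $\gamma_j$, and it goes from $0$ to $\pi$. Thus
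$g(\gamma_j(s))=-\cos(ks)$ and the length of $\gamma_j$ is $\pi/k=1/n$.
\end{proof}

The theorem follows by taking $n=1$ and $n=2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma=\Gamma(\G;\lenvec)$ with $\lenvec\in\lencl_\G$, and let $f$
be a real eigenfunction for $k_1(\Gamma)$. Choose a minimum point $x_-$
and a maximum point $x_+$ of $f$, and declare them to be vertices.

(1) There is a path from $x_-$ to $x_+$. By Lemma \ref{lem:square},
$k_1(\Gamma)\geq\pi$, and in case of equality this path is all of
$\Gamma$, so that $\Gamma$ is the unit interval. By Example
\ref{exa:interval}, the interval attains the bound and arises from
every $\G$ with a bridge.

(2) Let $\G$ be bridgeless. If $l_e>0$, then $\Gamma-e$ is a
contraction of the connected graph $\G-e$, so it is connected. Thus
every edge of $\Gamma$ lies on a cycle, and this remains so once the
vertices $x_\pm$ are inserted. Lemma \ref{lem:menger} provides
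edge-disjoint paths $\gamma_1,\gamma_2$ from $x_-$ to $x_+$, and Lemma
\ref{lem:square} gives $k_1(\Gamma)\geq2\pi$.

In case of equality the two paths cover $\Gamma$ and have length
$\frac12$ each. They meet in finitely many vertices, including their
ends. If $\gamma_1(s)=\gamma_2(s')$, then evaluating $f$ at this point
gives $\cos(2\pi s)=\cos(2\pi s')$. Since $s,s'\in[0,\frac12]$, it
follows that $s=s'$. Hence $\Gamma$ is a symmetric necklace.
Conversely, by Example \ref{exa:necklace}, every symmetric necklace
attains the bound, and one of them, the circle, arises from $\G$.
\end{proof}

\begin{rem*}
Keeping the term $k^2c^2$ in \eqref{eq:identity} gives
$k(1-c^2)\geq n\pi$. In terms of $M=\max f$ and $m=\min f$, this is the
sharper bound
\[
k\geq n\pi\,\frac{(M+|m|)^2}{4M|m|}.
\]
\end{rem*}

\section{Summary}

The minimization problem reduces to the identity \eqref{eq:identity}.
Its only ingredients are integration by parts and the area of a half
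disc.

For comparison, the proof in \cite{BL} constructs the monotone
rearrangement of the eigenfunction. It estimates the energy of this
rearrangement by Sard's theorem, the co-area formula and the
Cauchy--Schwarz inequality on level sets, and then applies the sharp
Poincar\'e inequality of the interval. The equality case requires a
count of preimages and a second application of the bound, to a
subgraph. The route through \cite{BKKM2} first develops surgery
principles, and the Eulerian argument of \cite{KN} yields $2\pi$ under
the assumption of even degrees. None of these tools is used here, and
neither is the variational characterization of $k_1$.

The saving comes from the edges which lie off the chosen paths. A
comparison argument has to find a place for them in the model graph.
In \eqref{eq:total} the integrand is nonnegative, so they can be
discarded. The discarded amount is the last term of
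\eqref{eq:identity}, which then shows that an infimizer has no such
edges. The method gives lower bounds only, and does not address the
maximization problem which is also studied in \cite{BL}.

\appendix

\section{Two paths in a bridgeless graph}\label{app:paths}

We include the following standard argument to keep the paper
self-contained.

\begin{proof}[Proof of Lemma \ref{lem:menger}]
Fix a vertex $x$. It is joined to itself by two paths without edges. By
connectedness, it suffices to show that if two edge-disjoint paths lead
from $x$ to $y$, then the same holds for each neighbor $z\neq y$ of $y$.

An edge from $y$ to $z$ lies on some cycle $C$. Stop each of the two
paths at its first vertex on $C$, and call these vertices $u_1,u_2$.
They exist because $y\in C$, and the shortened paths use no edge of
$C$. Go once around $C$, starting at $z$, and number the paths so that
$u_1$ is met no later than $u_2$. Extend the first path from $u_1$
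backward along $C$ to $z$, and the second from $u_2$ forward along $C$
to $z$. A path which already ends at $z$ is left as it is. The added
arcs have no common edge, so we obtain two edge-disjoint paths from $x$
to $z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
R.~Band and G.~L\'evy, \emph{Quantum graphs which optimize the spectral
gap}, Ann. Henri Poincar\'e \textbf{18} (2017), 3269--3323;
arXiv:1608.00520.

\bibitem{Ben}
D.~C. Benson, \emph{Inequalities involving integrals of functions and
their derivatives}, J. Math. Anal. Appl. \textbf{17} (1967), 292--308.

\bibitem{BKKM1}
G.~Berkolaiko, J.~B. Kennedy, P.~Kurasov and D.~Mugnolo, \emph{Edge
connectivity and the spectral gap of combinatorial and quantum graphs},
J. Phys. A \textbf{50} (2017), 365201; arXiv:1702.05264.

\bibitem{BKKM2}
G.~Berkolaiko, J.~B. Kennedy, P.~Kurasov and D.~Mugnolo, \emph{Surgery
principles for the spectral analysis of quantum graphs}, Trans. Amer.
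Math. Soc. \textbf{372} (2019), 5153--5197; arXiv:1807.08183.

\bibitem{BK}
G.~Berkolaiko and P.~Kuchment, \emph{Introduction to Quantum Graphs},
Math. Surveys Monogr. 186, Amer. Math. Soc., 2013.

\bibitem{Bog}
E.~B. Bogomolny, \emph{The stability of classical solutions}, Sov. J.
Nucl. Phys. \textbf{24} (1976), 449--454.

\bibitem{DKMPT}
M.~D\"ufel, J.~B. Kennedy, D.~Mugnolo, M.~Pl\"umer and M.~T\"aufer,
\emph{On the spectrum of infinite quantum graphs}, arXiv:2207.04024.

\bibitem{Fri}
L.~Friedlander, \emph{Extremal properties of eigenvalues for a metric
graph}, Ann. Inst. Fourier \textbf{55} (2005), 199--211.

\bibitem{Ken}
J.~B. Kennedy, \emph{Geometric spectral theory of quantum graphs},
Commun. Math. \textbf{32} (2024), no.~3, 393--439.

\bibitem{Kur}
P.~Kurasov, \emph{Spectral Geometry of Graphs}, Oper. Theory Adv. Appl.
293, Birkh\"auser, 2024.

\bibitem{KN}
P.~Kurasov and S.~Naboko, \emph{Rayleigh estimates for differential
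operators on graphs}, J. Spectr. Theory \textbf{4} (2014), 211--219.

\bibitem{Men}
K.~Menger, \emph{Zur allgemeinen Kurventheorie}, Fund. Math.
\textbf{10} (1927), 96--115.

\bibitem{MM}
L.~Modica and S.~Mortola, \emph{Un esempio di $\Gamma^-$-convergenza},
Boll. Un. Mat. Ital. B (5) \textbf{14} (1977), 285--299.

\bibitem{Nic}
S.~Nicaise, \emph{Spectre des r\'eseaux topologiques finis}, Bull. Sci.
Math. (2) \textbf{111} (1987), 401--413.

\end{thebibliography}

\end{document}
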